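\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Sparse Stabilizer Codes: Duality and the No-Cloning Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No quantum code can correct depolarizing noise of probability $1/4$, by the
no-cloning theorem. It is shown that sparse stabilizer codes cannot approach this
bound. If every qubit is involved in a check of weight at most $w$, and in at most
$\ell$ of the checks chosen, then the optimal threshold is at most
$1/4-B^{-w}/\ell$, where $B$ is an absolute constant. This holds for every length
and rate. It applies to the toric code, to quantum LDPC codes, and to
concatenated codes with inner codes of bounded length. For codes with inner
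repetition codes, the bound is improved to $0.225$.

The proof uses Fourier transforms to compare the depolarizing channel with a
self-dual erasure channel, and shows that any local constraint makes the
comparison strict.
\end{abstract}

\section{Introduction}

The most basic figure of merit of a family of quantum codes is its threshold on
the depolarizing channel, on which each qubit suffers an $X$, $Y$ or $Z$ error with
probability $p/3$ each.

Random stabilizer codes have the ``hashing'' threshold $p\approx0.189$
\cite{BDSW}. However, hashing gives no upper bound, because a degenerate code need
not identify the error that has occurred. Indeed, DiVincenzo, Shor and Smolin
\cite{DSS} found that concatenation with an inner repetition code raises the
threshold, and refinements of this construction \cite{SS,FW} reach about $0.191$.

The standard upper bound is $1/4$. At this noise level the environment obtains a
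copy of the input that is as good as the receiver's \cite{Bruss}.

The codes of most practical interest are defined by checks of low weight, and are
highly degenerate. For the toric code, simulations put the threshold near $0.189$
\cite{Bombin}. Delfosse and Z\'emor \cite{DZ} have shown that sparsity costs rate
on the erasure channel, and Kovalev \emph{et al.}\ \cite{KPDP} have bounded the
decodable region of hypergraph-product codes of positive rate. These arguments
exploit the rate of the code. At vanishing rate, we know of no earlier proof that
the depolarizing threshold of a sparse code is less than $1/4$, even for the toric
code.

In this paper we answer the question of whether codes with checks of bounded weight
and degree can approach the no-cloning bound. They cannot.

In Section 2, we restate decoding as a classical estimation problem.

In Section 3, we introduce channels that reveal a random subspace of the
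characters of each symbol, and show that no stabilizer code can be decoded if this
subspace has the same law as its orthogonal subspace. We then exhibit such a
channel that is at least as informative as the depolarizing channel with $p=1/4$.
As a first application, we obtain the bound $0.225$ for codes with inner
repetition codes.

In Section 4, we show that on the support of any check the comparison is strict,
uniformly over all prior distributions. In Section 5, we add up these local gains
to obtain the main theorem.

Our comparison is an instance of the ``less noisy'' order of K\"orner and Marton
\cite{KM}; see also \cite{MP}. The idea of bounding a noisy estimation problem by
an erasure problem is that of information percolation \cite{EKPS,AB,PW}. The use
of a differential inequality to turn a local gain into a shift of a threshold is
borrowed from Aizenman and Grimmett \cite{AG}.

The constant $B$ comes from a compactness argument for two symbols, and we have not
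evaluated it. Also, we do not settle whether stabilizer codes with no checks of low
weight can approach $1/4$.

\section{Stabilizer Codes and Estimation}

\subsection{Stabilizer codes}

We use the additive description of \cite{CRSS}. The Pauli operators $I,X,Y,Z$ are
identified with the elements of $G=(\mathbb F_2)^2$. The symplectic inner product
$[a,b]$ equals 1 if $a$ and $b$ are distinct and nonzero, and 0 otherwise; it is
extended to $G^n$ by summing modulo 2. The characters of $G^n$ are
$\chi_a(g)=(-1)^{[a,g]}$, $a\in G^n$. The weight $|a|$ is the number of nonzero
components of $a$.

A \emph{stabilizer code} is given by a subspace $S\subseteq G^n$ that is properly
contained in its orthogonal subspace $S^\perp$. The nonzero elements of $S$ are
called \emph{checks}. A \emph{logical pair} is a pair $u,v\in S^\perp$ with
$[u,v]=1$. Such a pair exists, since $(S^\perp)^\perp=S\neq S^\perp$.

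We will say that a code is \emph{$(w,\ell)$-sparse} if it has a list of checks,
each of weight at most $w$, such that every coordinate is in the support of at
least one and at most $\ell$ of them. The list need not generate $S$.

\head{Example 1} (toric code). The plaquette checks have weight 4, and each qubit
is involved in two of them. Thus the toric code is $(4,2)$-sparse. \qed

\head{Example 2} (concatenated codes). If an inner code is $(w,\ell)$-sparse, then
so is its concatenation with any outer stabilizer code. \qed

\subsection{Decoding}

On the depolarizing channel, the error $e\in G^n$ has independent components, equal
to 0 with probability $1-p$ and to each other value with probability $p/3$. Thus
$\E\chi_a(e)=\lambda^{|a|}$, where $\lambda=1-4p/3$. We assume that $p\le3/4$.

A decoder observes the syndrome $\{\chi_s(e):s\in S\}$ and outputs an estimate
$\hat e$. It \emph{fails} unless $e+\hat e\in S$. The \emph{threshold} of a
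sequence of codes is the supremum of the $p$ for which the least possible failure
probability tends to 0.

For a bounded real random variable $M$ and an observation $Y$, we define
$$
Q=\E\big(\E[M\mid Y]\big)^2 .
$$
Then $\E M^2-Q$ is the least mean squared error in estimating $M$ from $Y$, so $Q$
cannot increase if $Y$ is degraded. When $g$ is uniform on $S^\perp$,
$M=\chi_u(g)$, and $Y$ is the output of a channel with input $g$, we write $Q_u$
for $Q$.

Suppose that $Y=g+e$. Given $Y$, the error $e$ has its prior law conditioned on the
coset $Y+S^\perp$, \emph{i.e.,} on its syndrome. Since
$\chi_u(g)=\chi_u(Y)\chi_u(e)$, it follows that
$Q_u=\E(\E[\chi_u(e)\mid\text{syndrome}])^2$. For $u\in S^\perp$, a decoder with
failure probability $P_f$ guesses $\chi_u(e)$ wrongly with probability at most
$P_f$, so $1-2P_f\le\sqrt{Q_u}$.

We will call a channel \emph{bad} for a code if $Q_u+Q_v\le1$ for every logical
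pair. A degraded version of a bad channel is bad. If the depolarizing channel is
bad, then so is the depolarizing channel with any larger $p$, and every decoder has
$$
P_f\ge\tfrac12\big(1-1/\sqrt2\big)>0.146 .
$$

\section{Duality}

\subsection{Subspace channels}

A \emph{subspace channel} chooses a random subspace $U\subseteq G$, independently
of its input $g\in G$, and reveals $U$ and $\{\chi_a(g):a\in U\}$. Thus it erases
$g$ if $U=0$, reveals one bit of $g$ if $U$ is a line $\ip a$, and reveals all of
$g$ if $U=G$.

Each line is its own orthogonal subspace. Therefore $U$ and $U^\perp$ have the same
law if and only if $\Pr(U=0)=\Pr(U=G)$, in which case we call the channel
\emph{self-dual}. The following is a form of the familiar no-cloning argument for
erasures \cite{BDS}.

\head{Subspace duality theorem}. If the $n$ symbols are sent through independent
self-dual subspace channels, then the resulting channel is bad for every stabilizer
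code.

\noindent\textit{Proof}: Let $U=\prod_iU_i$. Given the output, $g$ is uniform on a
coset of $S^\perp\cap U^\perp$. The character $\chi_u$ is constant on this coset if
$u\in S+U$, and has mean zero otherwise. Hence $Q_u=\Pr(u\in S+U)$, and by
self-duality $Q_v=\Pr(v\in S+U^\perp)$. These two events are disjoint. Indeed, if
$u+s\in U$ and $v+s'\in U^\perp$ with $s,s'\in S$, then $0=[u+s,v+s']=[u,v]=1$.
\qed

\subsection{Lifting estimators}

Consider an additive channel $y=g+e$ on $G$ whose Fourier coefficients
$\lambda(a)=\E\chi_a(e)$ are all nonzero. We will say that a subspace channel
\emph{lifts} it if there are real weights $c_U(a)$, with $c_U(0)=1$ and $c_U(a)=0$
for $a\notin U$, such that
\begin{equation}\label{lift}
\E_U\,c_U(a)c_U(b)=\frac{\lambda(a+b)}{\lambda(a)\lambda(b)},\qquad a,b\in G .
\end{equation}
In particular, $\E_Uc_U(a)=1$. For $m$ independent uses of the channels we put
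$U=\prod_iU_i$, $c_U(a)=\prod_ic_{U_i}(a_i)$ and $\lambda(a)=\prod_i\lambda(a_i)$,
so that (\ref{lift}) holds on $G^m$. All subspaces $U$ below are such products.

Now let $g\in G^m$ have an \emph{arbitrary} law $\pi$, and let $M$ be any bounded
random variable jointly distributed with $g$. The channel noise is independent of
$(g,M)$. We expand the best estimator for the additive channel in characters,
$$
\varphi(y)=\E[M\mid y]=\sum_{a\in G^m}f(a)\,\frac{\chi_a(y)}{\lambda(a)},
$$
and define
\begin{equation}\label{R}
R_U(g)=\sum_{a\in G^m}f(a)\,c_U(a)\,\chi_a(g).
\end{equation}
This is a function of the output of the subspace channel, since only the terms with
$a\in U$ are present. By (\ref{lift}), for every $g$ we have
$$
\E[\varphi\mid g]=\E_UR_U(g),\qquad \E[\varphi^2\mid g]=\E_UR_U(g)^2 .
$$
Therefore $R_U$ and $\varphi$ estimate $M$ with the same mean squared error. The
best estimator for the subspace channel is $h_U=\E[M\mid\chi_a(g),a\in U]$, and
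$M-h_U$ is orthogonal to $R_U-h_U$. Writing $\|\cdot\|$ for the norm in $L^2(\pi)$,
we have proved:

\head{Lifting theorem}. For any joint law of $(g,M)$,
$$
Q(\text{subspace channel})-Q(\text{additive channel})=\E_U\|R_U-h_U\|^2\ge0 .
$$
\qed

Since the law is arbitrary, we may first condition on the outputs for any other
symbols. Thus replacing the channel for any one symbol by a lift never decreases
$Q$, whatever independent channels are used for the others.

Lifts may be written down explicitly. Let $\Lambda=\prod_{a\neq0}\lambda(a)$, and
suppose that $0<\Lambda<\lambda(a)^2$ for all $a\ne0$. For $q>0$ different from
each $\lambda(a)^2$, and for $a\neq0$, put
\begin{equation}\label{explicit}
\begin{aligned}
\Pr(U=G)&=\frac{q^2}{\Lambda}, & c_G(a)&=\frac{\Lambda}{q\lambda(a)^2},\\
\Pr(U=\ip a)&=\frac{(\lambda(a)^2-q)^2}{\lambda(a)^2-\Lambda},\qquad &
c_{\ip a}(a)&=\frac{\lambda(a)^2-\Lambda}{\lambda(a)^2(\lambda(a)^2-q)} .
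\end{aligned}
\end{equation}
Then $\E c_U(a)=1$ and $\E c_U(a)^2=1/\lambda(a)^2$, while
$\E c_U(a)c_U(b)=\Lambda/(\lambda(a)\lambda(b))^2$ for distinct nonzero $a,b$. This
is (\ref{lift}). We therefore obtain a lift whenever the four probabilities sum to
at most 1, with the remaining probability assigned to $U=0$.

\head{Example 3} (the no-cloning point). Let $D$ be the depolarizing channel with
$p=1/4$, so that $\lambda=2/3$. With $q=1/3$, we obtain the following lift $F$:
$$
\begin{array}{c|ccc}
U&0&\text{each of the three lines}&G\\ \hline
\text{probability}&3/8&1/12&3/8\\
c_U(a),\ 0\ne a\in U&-&3&2
\end{array}
$$
Since $F$ is self-dual, $D$ is bad for every stabilizer code. This recovers the
bound $1/4$. \qed

\subsection{Inner repetition codes}

Suppose that the coordinates are partitioned into blocks of length at least 2, and
that $S$ contains all words of even weight over $\{I,Z\}$ that are supported in a
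block. This is the structure of the concatenated codes of \cite{DSS,SS}. (The
choice of the letter $Z$ is immaterial, by the symmetry of the channel.)

\head{Threshold theorem for inner repetition codes}. For any such code, with any
outer stabilizer code, the depolarizing channel is bad for $p\ge0.225$.

\noindent\textit{Proof}: It suffices to take $p=0.225$, so that $\lambda=0.7$. By
subdividing the blocks, we may assume that each has length 2 or 3. Let $S_0$ be the
space of inner checks of a block. Then $S_0^\perp/S_0$ is a copy of $G$, generated
by $ZI\cdots I$ and $XX\cdots X$, and modulo the inner checks $S$ is a stabilizer
code with one such symbol per block.

Adding an inner check to $g$ changes neither the law of $g$ nor $\chi_u(g)$, so the
output on each block may be reduced modulo $S_0$ without loss. It then consists of
the inner syndrome, which is independent of $g$, and the output of an additive
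channel on $G$ that depends on this syndrome. If the syndrome is the character
$\sigma$ of $S_0$, then its probability is
$|S_0|^{-1}\sum_{s\in S_0}\sigma(s)\lambda^{|s|}$, and the Fourier coefficients of
the additive channel are, up to a known translation,
$$
\sum_{s\in S_0}\sigma(s)\lambda^{|a+s|}\Big/\sum_{s\in S_0}\sigma(s)\lambda^{|s|}.
$$
These channels, and subspace channels that are at least as informative, are as
follows. The last two columns are rounded.
$$
\begin{array}{cc|c|c|c|cc}
\text{length}&\text{syndrome}&\text{probability}&\text{coefficients}&q&
\Pr(U=G)&\Pr(U=0)\\ \hline
2&\text{trivial}&0.745&(140,98,98)/149&0.42&0.4340&0.1042\\
2&\text{other}&0.255&(0,0,0)&-&0&1\\
3&\text{trivial}&0.6175&(2443,1372,1372)/2470&0.309&0.3129&0.0215\\
3&\text{other}&0.3825&(0.7,0,0)&-&0&0.51
\end{array}
$$
The first and third rows come from (\ref{explicit}). The channel in the second row
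is useless. That in the fourth row is a binary symmetric channel for a single
character $\chi_a$. The proof of the lifting theorem applies to it with only the
characters $\chi_0$ and $\chi_a$, taking $\Pr(U=\ip a)=0.49$ and
$c_{\ip a}(a)=1/0.49$.

Averaging over the syndrome, we find $\Pr(U=G)<0.324$ and $\Pr(U=0)>0.332$ for
length 2, and $\Pr(U=G)<0.194$ and $\Pr(U=0)>0.208$ for length 3. In both cases the
subspace channel is a degraded version of a self-dual one, so the subspace duality
theorem applies. \qed

\section{Local Constraints}

From now on we consider only the channels $D$ and $F$ of Example 3. We would like
to show that $F$ is strictly more informative than $D$. For an unconstrained symbol
this is false.

\head{Example 4} (a tight prior). Label the nonzero elements of $G$ by $1,2,3$. Let
$\pi(g)=\frac14(1+\frac12\chi_3(g))$ and $M=\chi_1(g)+\chi_2(g)$. Then $Q=3/2$ for
both $D$ and $F$. \qed

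The rest of a long code may induce a complicated prior on a given set of symbols.
We will use just one property of this prior, namely that it respects the checks
that are supported in the set.

\subsection{Consistent arrays}

Let $\pi$ be a law on $G^m$, let $f$ be \emph{any} real array indexed by $G^m$, and
define $R_U$ by (\ref{R}), with the weights of $F$. The \emph{defect} of $(\pi,f)$
is
$$
d(\pi,f)=\max_U\,\max_{a\in U}\,\big|\E_\pi[(R_{G^m}-R_U)\chi_a]\big| .
$$
It vanishes if and only if $R_U=\E_\pi[R_{G^m}\mid\chi_a,a\in U]$ almost surely
for every $U$. We then call $f$ \emph{consistent} for $\pi$. We call $f$
\emph{trivial} if $f(a)=0$ for all $a\neq0$.

\head{One-symbol lemma}. Let $m=1$. If a nontrivial array is consistent for $\pi$,
then $\pi$ has full support.

\noindent\textit{Proof}: Write $f_a=f(a)$ and $\mu_a=\E\chi_a$ for $a=1,2,3$.
Comparing the means of $R_{\ip a}=f_0+3f_a\chi_a$ and $R_0=f_0$, we get
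$f_a\mu_a=0$. The equation $\E[(R_G-R_{\ip a})\chi_a]=0$ reads
$$
f_a=2(f_b\mu_c+f_c\mu_b),\qquad\{a,b,c\}=\{1,2,3\}.
$$
If exactly one of $f_1,f_2,f_3$ is nonzero, then this equation fails. If all three
are nonzero, then every $\mu_a$ vanishes, and it fails again. So we may assume that
$f_1,f_2\ne0$ and $f_3=0$. Then $\mu_1=\mu_2=0$, $f_1=2f_2\mu_3$ and
$f_2=2f_1\mu_3$. Hence $\mu_3=\pm\frac12$, and $\pi$ takes only the values $3/8$
and $1/8$. \qed

\head{Two-symbol lemma}. Let $m=2$. If $f$ is consistent for $\pi$, and
$R_{G\times G}=R_{G\times0}=R_{0\times G}$ almost surely, then $f$ is trivial.

\noindent\textit{Proof}: Fix a value of $g_2$ that has positive probability. The
functions $R_{U_1\times G}(\cdot,g_2)$ are those of the one-symbol array
$$
f'(a)=f(a,0)+2\sum_{b\neq0}f(a,b)\chi_b(g_2),
$$
which is consistent for the conditional law of $g_1$. If $f'$ were nontrivial, then
this law would have full support. But then
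$R_{G\times G}-R_{0\times G}=2\sum_{a\ne0}f'(a)\chi_a(g_1)$ would vanish for all
$g_1\in G$, which is impossible. Thus $f'$ is trivial. By symmetry, for all values
$g_2$ and $g_1$ of positive probability we have
\begin{align}
f(a,0)+2\sum_{b\neq0}f(a,b)\chi_b(g_2)&=0,\qquad a\neq0;\label{row}\\
f(0,b)+2\sum_{a\neq0}f(a,b)\chi_a(g_1)&=0,\qquad b\neq0.\label{col}
\end{align}

The array $f(\cdot,0)$ is consistent for the marginal law of $g_1$. If it were
nontrivial, then (\ref{col}) would hold for all $g_1\in G$, so that $f(a,b)=0$
whenever $b\ne0$. Then (\ref{row}) would show that $f(\cdot,0)$ is trivial after
all. Thus $f(\cdot,0)$ is trivial, and similarly so is $f(0,\cdot)$.

It follows that $R_{G\times G}=R_{G\times0}=f(0,0)$ almost surely, and by
consistency every $R_U$ equals $f(0,0)$ almost surely. For nonzero $a$ and $b$ we
have $R_{\ip a\times\ip b}=f(0,0)+9f(a,b)\chi_a(g_1)\chi_b(g_2)$, so $f(a,b)=0$.
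\qed

These lemmas imply that there is an absolute constant $C\ge1$ with the following
two properties. If $m=1$ and $\pi$ does not have full support, then
\begin{equation}\label{one}
\|R_G-R_0\|\le C\,d(\pi,f).
\end{equation}
If $m=2$, then for every $\pi$
\begin{equation}\label{two}
\|R_{G\times0}-R_{0\times0}\|\le C\big(d(\pi,f)+\|R_{G\times G}-R_{0\times G}\|
+\|R_{G\times G}-R_{G\times0}\|\big).
\end{equation}
Indeed, in each case both sides are continuous in $(\pi,f)$, independent of $f(0)$,
and homogeneous of degree 1 in $f$. We may therefore restrict $f$ to the unit
sphere in $\{f(0)=0\}$. The allowed pairs $(\pi,f)$ then form a compact set, on
which the right side is nowhere zero by the corresponding lemma.

\subsection{The gain from a single check}

We now let $g\in G^m$ satisfy $\chi_s(g)=1$ almost surely, where $s$ has weight
$m$. Let $M$, $f$, $R_U$ and $h_U$ be as in the lifting theorem, and let
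$\epsilon=\max_U\|R_U-h_U\|$. Each $U$ has probability at least $12^{-m}$, so
\begin{equation}\label{eps}
\epsilon^2\le12^m\big(Q(F^m)-Q(D^m)\big).
\end{equation}
For a set $T$ of coordinates, let $R_T$ denote $R_U$ with $U_k=G$ for $k\in T$ and
$U_k=0$ otherwise. For $0\le k<m$, let
$$
\rho_k=\max\big\{\|R_{T\cup\{i\}}-R_T\|:\ |T|=k,\ i\notin T\big\}.
$$

First let $|T|\le m-2$, choose distinct $i,j\notin T$, and condition on $g_T$.
Consider the 25 subspaces $U$ that equal $G$ on $T$, are arbitrary on $i$ and $j$,
and equal 0 elsewhere. The corresponding functions $R_U$ are those of a two-symbol
array, which depends on $g_T$. Each of the corresponding $h_U$ is a conditional
expectation of the one for the largest of these subspaces. Hence the defect of the
array, for the conditional law of $(g_i,g_j)$, is at most
$$
2\Big(\sum_U\E\big[(R_U-h_U)^2\mid g_T\big]\Big)^{1/2}.
$$
This function of $g_T$ has norm at most $10\epsilon$. Applying (\ref{two}) for each
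value of $g_T$ and taking norms, we obtain
$$
\rho_k\le C(10\epsilon+2\rho_{k+1}),\qquad 0\le k\le m-2 .
$$

Next let $T$ consist of all coordinates but $i$. Given $g_T$, the check determines
$\chi_{s_i}(g_i)$, so the conditional law of $g_i$ does not have full support. The
same argument with (\ref{one}) in place of (\ref{two}) gives
$\rho_{m-1}\le10C\epsilon$.

By downward induction, $\rho_k\le(12C)^{m-k}\epsilon$. Adding the coordinates one
at a time, we conclude that
$$
\|h_{G^m}-h_0\|\le2\epsilon+\sum_{k=0}^{m-1}\rho_k\le3m(12C)^m\epsilon
\le(36C)^m\epsilon .
$$
The square of the left side is $Q(P^m)-Q(N^m)$, where $P$ is the perfect channel
and $N$ is the channel that always erases. With (\ref{eps}) and $A=12(36C)^2$, we
have proved:

\head{Local gain theorem}. There is an absolute constant $A\geq1$ such that, for
any joint law of $(g,M)$ under which $g\in G^m$ satisfies a check of weight $m$,
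$$
Q(P^m)-Q(N^m)\le A^m\big(Q(F^m)-Q(D^m)\big).
$$
\qed

In other words, replacing $D$ by $F$ on the support of a check gains a fixed
fraction of everything that these symbols could tell us about $M$.

\section{Thresholds of Sparse Codes}

\subsection{A differential inequality}

Fix a $(w,\ell)$-sparse code and $u\in S^\perp$. Let each symbol independently be
sent through $P$ with probability $r$, through $F$ with probability $t$, and
through $D$ with probability $1-r-t$. The resulting vector $\tau$ of channel types
is known to the receiver. Let $Q_u(\tau)$ be the value of $Q_u$ for a given $\tau$,
and let $J(r,t)=\E Q_u(\tau)$.

We write $\tau[K\to F]$ for the vector obtained from $\tau$ by giving type $F$ to
the coordinates in $K$, and similarly for the other channels. Define
$$
\beta_i(\tau)=Q_u(\tau[i\to P])-Q_u(\tau[i\to D]),\qquad
\gamma_i(\tau)=Q_u(\tau[i\to F])-Q_u(\tau[i\to D]).
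$$
By the lifting theorem, $\gamma_i\ge0$. Since the types are independent,
$$
\frac{\partial J}{\partial r}=\sum_i\E\beta_i,\qquad
\frac{\partial J}{\partial t}=\sum_i\E\gamma_i\ge0 .
$$

For each $i$, choose a listed check whose support $K=K(i)$ contains $i$. Given the
outputs outside $K$, the vector $g_K$ still satisfies this check. We apply the
local gain theorem to the conditional law, and average over those outputs. This
gives
\begin{align*}
\beta_i(\tau)&\le Q_u(\tau[K\to P])-Q_u(\tau[K\to N])\\
&\le A^w\big(Q_u(\tau[K\to F])-Q_u(\tau[K\to D])\big)
=A^w\sum_{j\in K}\gamma_j(\tau^j),
\end{align*}
where $\tau^j$ agrees with $\tau$ outside $K$, has type $F$ on the coordinates of
$K$ that precede $j$, and has type $D$ on the rest of $K$.

Suppose now that $t\ge1/4$ and $1-r-t\ge1/4$. Then $\tau=\tau^j$ with probability
at least $4^{-w}$, independently of the types outside $K$. Since $\gamma_j\ge0$, it
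follows that $\E\gamma_j(\tau^j)\le4^w\E\gamma_j(\tau)$. Moreover, each $j$ belongs
to $K(i)$ for at most $w\ell$ coordinates $i$. Summing over $i$, we obtain
\begin{equation}\label{diff}
\kappa\,\frac{\partial J}{\partial r}\le\frac{\partial J}{\partial t},\qquad
\kappa=\frac1{w\ell(4A)^w}.
\end{equation}
Note that $\kappa$ does not depend on the length of the code.

\subsection{The main theorem}

Inequality (\ref{diff}) holds along the segment from $(\kappa/4,1/4)$ to $(0,1/2)$,
and shows that $J$ does not decrease along it. Since $J$ is also nondecreasing in
$t$,
$$
J(\kappa/4,0)\le J(\kappa/4,1/4)\le J(0,1/2)\le J(0,1).
$$
The last term is $Q_u$ for the self-dual channel $F$. If the receiver forgets the
types, then the channel in the first term becomes the depolarizing channel with
$p=\frac14-\frac{\kappa}{16}$. Applying this to both members of a logical pair, we
see from the subspace duality theorem that this depolarizing channel is bad.
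Finally, $\kappa/16\ge B^{-w}/\ell$ with $B=128A$. We have thus proved:

\head{Threshold theorem for sparse codes}. There is an absolute constant $B$ such
that, for every $(w,\ell)$-sparse stabilizer code and every $p$ with
$$
\frac14-\frac{B^{-w}}{\ell}\le p\le\frac34,
$$
every decoder fails on the depolarizing channel with probability at least
$\frac12(1-1/\sqrt2)$. In particular, every sequence of $(w,\ell)$-sparse codes has
threshold at most $1/4-B^{-w}/\ell$. \qed

\head{Example 1} (cont.). The optimal threshold of the toric code is strictly less
than $1/4$. The same holds for color codes, hypergraph-product codes, and any other
family with checks of bounded weight and degree that involve all the qubits. \qed

\head{Example 2} (cont.). Suppose that the inner code has length $m$, and that each
of its qubits is involved in some check. Choosing one check for each qubit shows
that it is $(m,m)$-sparse. Hence no outer stabilizer code, however long or dense,
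can raise the threshold above $1/4-B^{-m}/m$. To come within $\delta$ of the
no-cloning bound, the inner code would therefore need length at least of order
$\log(1/\delta)$. \qed

\end{document}
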